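\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Edge colorings with no rainbow $K_4$]{A short proof of the bound on the number of edge colorings with no rainbow $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of H\`an, Hoppen, M\"uller and Schmidt: for $r\geq 12$ and large $n$, the Tur\'an graph $T_3(n)$ has more $r$-edge-colorings with no rainbow $K_4$ than any other graph on $n$ vertices.

The proof uses only Tur\'an's theorem and the basic properties of entropy. It needs no hypergraph containers, regularity, supersaturation or stability.
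\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph and let $\phi\colon E(G)\to[r]$ be an $r$-coloring of its edges. A clique of $G$ is \emph{rainbow} if no two of its edges have the same color. We write $\rho_{r,k}(G)$ for the number of $r$-colorings of $G$ with no rainbow $K_k$, and $\rho_{r,k}(n)$ for the maximum of $\rho_{r,k}(G)$ over all graphs on $n$ vertices. The graphs attaining this maximum are called \emph{extremal}.

By Tur\'an's theorem~\cite{turan}, the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$ is the unique $K_k$-free graph on $n$ vertices with the largest number of edges, denoted by $\ex(n,K_k)$. None of its colorings has a rainbow $K_k$, so
\begin{equation}\label{eq:lower}
\rho_{r,k}(n)\geq r^{\ex(n,K_k)}.
\end{equation}
Hoppen, Lefmann and Odermann~\cite{HLO} proved that~\eqref{eq:lower} is tight for large $n$ whenever $r\geq\binom k2^{8k-4}$. For $k=3$ they needed only $r\geq5$~\cite{HLOtriangle}, and Balogh and Li~\cite{BL} reached the optimal range $r\geq 4$. For $k=4$, Hoppen, Lefmann and Nolibos~\cite{HLN} showed that $r\geq 5434$ suffices. On the other hand, every coloring of $K_n$ with at most five colors avoids a rainbow $K_4$. Since $5^3>11^2$, it follows that~\eqref{eq:lower} is not tight for $k=4$, $2\leq r\leq 11$ and large $n$. Gupta, Pehova, Powierski and Staden~\cite{GPPS} conjectured that it is tight for all larger $r$, and this was proved by H\`an, Hoppen, M\"uller and Schmidt.

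\begin{theorem}[{\cite[Theorem 1.2]{HHMS}}]\label{thm:main}
Let $r\geq 12$ be an integer and let $n$ be sufficiently large in terms of $r$. Then every graph $G$ on $n$ vertices satisfies $\rho_{r,4}(G)\leq r^{\ex(n,K_4)}$, with equality if and only if $G$ is $T_3(n)$.
\end{theorem}

The proof in~\cite{HHMS} first shows that a graph with at least $r^{\ex(n,K_4)}$ such colorings is nearly tripartite. This takes the hypergraph container theorem, a cleaning procedure in several stages, supersaturation and a robust stability theorem. The exact result is then obtained from~\cite[Lemma 4.4]{HLO}.

We give a proof that never determines the approximate structure of the graph. It has two steps, both of which concern a single vertex of large degree. The first is a quick application of symmetrization.

\begin{lemma}\label{lem:sym}
Let $k=4$. If some extremal graph on $n$ vertices contains $K_4$, then some extremal graph on $n$ vertices has a vertex of degree at least $3n/4$.
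\end{lemma}

The second step bounds the number of colorings in the presence of such a vertex. What matters about the constant $0.665$ is that it is less than $2/3$.

\begin{theorem}\label{thm:degree}
For every integer $r\geq 12$ there is $n_1$ such that every graph $G$ on $n\geq n_1$ vertices with a vertex of degree at least $3n/4$ satisfies
\[\rho_{r,4}(G)\leq r^{0.665n}\,\rho_{r,4}(n-1).\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g(n)=\log_r\rho_{r,4}(n)-\ex(n,K_4)$, which is nonnegative by~\eqref{eq:lower}. For $n\geq\max\{n_1,1000\}$ we have
\[\ex(n,K_4)-\ex(n-1,K_4)=\lfloor 2n/3\rfloor\geq 0.665n+1,\]
and one of the following holds.
\begin{itemize}
\item[(i)] Some extremal graph on $n$ vertices contains $K_4$. Then $g(n)\leq g(n-1)-1$ by Lemma~\ref{lem:sym} and Theorem~\ref{thm:degree}.
\item[(ii)] All extremal graphs on $n$ vertices are $K_4$-free. Then, by Tur\'an's theorem, $T_3(n)$ is the only extremal graph and $g(n)=0$.
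\end{itemize}
As $g\geq0$, case (i) cannot hold for all these $n$. Once (ii) holds for some $n$, we have $g(n)=0$, which rules out (i) for $n+1$. Hence (ii) holds for all large $n$.
\end{proof}

To prove Theorem~\ref{thm:degree}, we suppose that it fails and construct a random coloring with no rainbow $K_4$ in which the edges at all but a few vertices have total entropy at least $0.66n$. We also arrange that the six colors on a typical $K_4$ through the vertex of large degree are nearly independent. Three averaging steps then give many such cliques whose edges have so much entropy that they would sometimes be rainbow.

Several ingredients come from earlier work. Zykov's symmetrization~\cite{zykov} was applied to this problem by Benevides, Hoppen and Sampaio~\cite{BHS}, and Lemma~\ref{lem:sym} is a direct consequence of their argument, which we repeat. The induction above is Simonovits's progressive induction~\cite{simonovits}; see~\cite{ABKS} for a similar use. Obtaining near independence by conditioning on the edges at a few vertices is a technique of Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS}, related to an idea of Tao~\cite{tao}. Finally, our entropies replace the logarithms of the list sizes in~\cite{BL,HHMS}. A lower bound on their sum at each vertex, and the greedy coloring of a triangle together with a common neighbor, are already used in~\cite{HHMS}. The saving here comes from starting at a vertex of degree at least $3n/4$, where averaging leads straight to a contradiction.

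\subsection*{The Erd\H{o}s--Rothschild problem and related work}
Questions of this kind go back to Erd\H{o}s and Rothschild~\cite{erdos}, who forbade monochromatic cliques. In their problem $T_{k-1}(n)$ is extremal for two or three colors and large $n$, but not for more colors, as shown by Yuster~\cite{yuster} for triangles and two colors and by Alon, Balogh, Keevash and Sudakov~\cite{ABKS} in general. Pikhurko, Staden and Yilma~\cite{PSY} used symmetrization in the monochromatic setting. We refer to~\cite{GPPS} for a general treatment of forbidden color patterns and a survey of the known results, and to Cao, Lu and Zhang~\cite{CLZ} for colorings of random graphs that avoid a rainbow subgraph.

\section{Notation and Tools}

From now on $r\geq 12$ is fixed, we write $\rho$ for $\rho_{r,4}$, and we call an $r$-coloring \emph{good} if it has no rainbow $K_4$. All logarithms and entropies are taken to base $r$.

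\subsection{Symmetrization}

To \emph{replace $x$ by a twin of} a non-neighbor $u$ means to delete the edges at $x$ and then join $x$ to all neighbors of $u$.

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $u,x$ be distinct non-adjacent vertices of an extremal graph $G$. For a good coloring $\psi$ of $G-\{u,x\}$, let $p_\psi$ and $q_\psi$ be the numbers of its good extensions to $G-x$ and to $G-u$, respectively. No clique contains both $u$ and $x$, so $\rho(n)=\sum_\psi p_\psi q_\psi$. In the same way, replacing $x$ by a twin of $u$ gives a graph with $\sum_\psi p_\psi^2$ good colorings, and replacing $u$ by a twin of $x$ gives one with $\sum_\psi q_\psi^2$. Each of these two numbers is at most $\rho(n)$, while their sum is at least $2\sum_\psi p_\psi q_\psi=2\rho(n)$. So both new graphs are extremal.

Now let $K$ be the vertex set of a $K_4$ in $G$. One at a time, replace each vertex $x\notin K$ with fewer than three neighbors in $K$ by a twin of one of its non-neighbors in $K$. This gives $x$ three neighbors in $K$ and does not change the neighbors in $K$ of any other vertex. We end with an extremal graph in which every vertex has at least three neighbors in $K$. The degrees of the four vertices of $K$ then add up to at least $3n$.
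\end{proof}

\subsection{Entropy}

We recall some standard facts about random variables with finitely many values; see~\cite[Chapter 2]{CT}. If $Z$ takes $m$ values with positive probability, then its entropy satisfies $H(Z)\leq\log m$, with equality if $Z$ is uniform. The mutual information $I(Z;Y)=H(Z)-H(Z\mid Y)$ is nonnegative, and $I(Z;Y')\leq I(Z;Y)$ if $Y'$ is determined by $Y$. By the chain rule, the \emph{total correlation} of $Z_1,\dots,Z_m$ satisfies
\begin{equation}\label{eq:chain}
C(Z_1,\dots,Z_m):=\sum_{i=1}^m H(Z_i)-H(Z_1,\dots,Z_m)=\sum_{i=1}^m I(Z_i;Z_1,\dots,Z_{i-1}).
\end{equation}
It is nonnegative, does not depend on the order of the variables, and vanishes only if they are independent.

The next lemma is the only place where we use that $r\geq12$.

\begin{lemma}\label{lem:rainbow}
There is $\delta=\delta(r)>0$ such that the following holds. Let $Z_1,\dots,Z_6$ be random elements of $[r]$ whose entropies are at least
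\[0,\quad 0.05,\quad 0.3,\quad 0.5,\quad 0.65,\quad 0.65,\]
respectively. If they are pairwise distinct with probability zero, then $C(Z_1,\dots,Z_6)\geq\delta$.
\end{lemma}

\begin{proof}
The distributions on $[r]^6$ satisfying the hypotheses form a compact set on which $C$ is continuous. So it is enough to show that $Z_1,\dots,Z_6$ cannot be independent. Since
\[12^{0.05}>1,\qquad 12^{0.3}>2,\qquad 12^{0.5}>3,\qquad 12^{0.65}=5.02\ldots>5,\]
each $Z_i$ takes at least $i$ values with positive probability. Choose such a value $z_i$ for $i=1,\dots,6$ in turn, each different from the earlier ones. If the variables were independent, they would equal $(z_1,\dots,z_6)$ with positive probability, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $\delta$ from Lemma~\ref{lem:rainbow}, put $\eta=10^{-8}\delta$ and $t=\lceil 2/\eta\rceil$, and let $n$ be sufficiently large in terms of $r$ and $t$. Let $G$ be a graph on a set $V$ of $n$ vertices, let $v$ be a vertex of degree at least $3n/4$, and suppose for a contradiction that
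\[\rho(G)>r^{0.665n}\rho(n-1).\]
We first pass to a family of colorings in which the edges at any vertex can be recolored in many ways, even if a few of them are frozen. Let $D=r^{0.66n+1}$.

\begin{claim}\label{cl:family}
There is a nonempty family $\F$ of good colorings of $G$ such that, for every $\phi\in\F$, every $T\subset V$ with $|T|\leq t$ and every $u\in V\setminus T$, at least $D$ members of $\F$ agree with $\phi$ both on $G-u$ and on the edges between $u$ and $T$.
\end{claim}

\begin{proof}
There are at most $n^{t+1}$ pairs $(u,T)$. For each of them, agreement in the above sense splits the good colorings of $G$ into at most $r^t\rho(n-1)$ classes. Start with all good colorings and, as long as some class has at least one but fewer than $D$ remaining members, discard these members. This happens at most once for each class, so the number of discarded colorings is at most
\[n^{t+1}r^t\rho(n-1)D\leq r^{0.665n}\rho(n-1)<\rho(G).\]
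Let $\F$ consist of the remaining colorings.
\end{proof}

Next we choose a random coloring from $\F$. Let $U=V\setminus\{v\}$. The symbols $\E_x$, $\E_{x,y}$, and so on denote averages in which the indicated vertices range independently over $U$. For a coloring $\phi$ we set $\phi(xy)=0$ whenever $xy$ is not an edge, including when $x=y$, and we write $\phi_S$ for the restriction of $\phi$ to the edges that meet the vertex set $S$.

Given $T\subset U$ and $\phi\in\F$, let $X$ be a uniformly random member of
\[\F(T,\phi)=\{\psi\in\F\colon \psi_T=\phi_T\},\]
and define
\[h(T,\phi)=\E_{x,y}\,H(X(xy))+\E_x\,H(X(vx))\in[0,2].\]
Fix a pair $(T,\phi)$ that minimizes $h(T,\phi)+\eta|T|$. Comparison with $(\emptyset,\phi)$ shows that $|T|\leq t$. For the rest of the proof $X$ is uniform on this $\F(T,\phi)$, and the \emph{weight} of a pair $xy$ is
\[w(xy)=H(X(xy))\in[0,1].\]
Note that every pair of positive weight is an edge of $G$.

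\begin{claim}\label{cl:weight}
Every $u\in V\setminus T$, and in particular $u=v$, satisfies $\E_x\,w(ux)\geq 0.66$.
\end{claim}

\begin{proof}
Let $Y$ be the restriction of $X$ to $G-u$. By Claim~\ref{cl:family}, given any value of $Y$, the variable $X_{\{u\}}$ is uniform on a set of size at least $D$. Hence
\[\sum_{x\in V}w(ux)\geq H(X_{\{u\}})\geq H(X_{\{u\}}\mid Y)\geq\log D=0.66n+1,\]
and omitting the term $x=v$ costs at most $1$.
\end{proof}

For $a,b,c\in U$, not necessarily distinct, let
\[C_{abc}=C\big(X(ab),X(ac),X(bc),X(va),X(vb),X(vc)\big).\]
We bound the average of $C_{abc}$ from above and from below.

\begin{claim}\label{cl:upper}
We have $\E_{a,b,c}\,C_{abc}\leq 9\eta$.
\end{claim}

\begin{proof}
Let $S\subset U$. Given any value of $X_S$, the coloring $X$ is uniform on $\F(T\cup S,\psi)$ for some $\psi\in\F$, and $h(T\cup S,\psi)\geq h(T,\phi)-\eta|S|$ by minimality. Averaging over the value of $X_S$ gives
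\begin{equation}\label{eq:info}
\E_{x,y}\,I(X(xy);X_S)+\E_x\,I(X(vx);X_S)\leq\eta|S|,
\end{equation}
where both terms on the left are nonnegative.

Expand $C_{abc}$ by~\eqref{eq:chain}, in the order of its definition. Each of the pairs $ab,ac,bc$ is preceded only by pairs containing the remaining one of $a,b,c$. Each of the pairs $va,vb,vc$ is preceded only by pairs meeting the remaining two. By symmetry and~\eqref{eq:info},
\begin{align*}
\E_{a,b,c}\,C_{abc}&\leq 3\,\E_c\,\E_{a,b}\,I(X(ab);X_{\{c\}})+3\,\E_{b,c}\,\E_a\,I(X(va);X_{\{b,c\}})\\
&\leq 3\eta+6\eta.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:lower}
We have $\E_{a,b,c}\,C_{abc}\geq \delta/200^3$.
\end{claim}

\begin{proof}
We choose $a,b,c\in U\setminus T$, one after the other, so that
\begin{align}
w(va)&\geq 0.65,\label{eq:a}\\
w(vb)+w(ab)&\geq 1.3,\label{eq:b}\\
\mathbf{1}_{vc\in E(G)}+w(ac)+w(bc)&\geq 2.05.\label{eq:c}
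\end{align}
By Claim~\ref{cl:weight} and the degree of $v$, the averages of the left-hand sides, as the new vertex ranges over $U$, are at least $0.66$, $1.32$ and $0.75+1.32=2.07$. Thus each left-hand side exceeds the right-hand side by at least $0.01$ on average, and never by more than $1$. So at each step at least $|U|/100$ vertices satisfy the inequality, and at least $|U|/200$ of them lie outside $T$.

It remains to show that $C_{abc}\geq\delta$ for each such triple. Recall that all weights are at most~$1$. By~\eqref{eq:c}, the pair $vc$ is an edge, the smaller of $w(ac),w(bc)$ is at least $0.05$, and the larger is at least $0.5$. By~\eqref{eq:b}, the smaller of $w(vb),w(ab)$ is at least $0.3$ and the larger is at least $0.65$. Together with~\eqref{eq:a}, this shows that $v,a,b,c$ span a $K_4$ in $G$ whose edges, suitably ordered, have weights at least $0$, $0.05$, $0.3$, $0.5$, $0.65$, $0.65$. Since $X$ is always good, Lemma~\ref{lem:rainbow} gives $C_{abc}\geq\delta$.
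\end{proof}

Since $9\eta=9\cdot10^{-8}\delta<\delta/200^3$, Claims~\ref{cl:upper} and~\ref{cl:lower} contradict each other.
\end{proof}

\end{document}
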